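\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\IR}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Submetrizability and zero-set diagonals]{On the submetrizability of spaces\\ with a zero-set diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct in ZFC a locally compact, collectionwise normal space of countable extent which has a zero-set diagonal but is not submetrizable. It does not even admit a weaker second countable Hausdorff topology. We also construct in ZFC a non-submetrizable Moore space of countable cellularity with a zero-set diagonal, and under MA$+\neg$CH a non-submetrizable space of caliber $\w_1$ with a zero-set diagonal. This settles three questions from a 2005 paper of Buzyakova: two of them have negative answers and the third is independent of ZFC.
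\end{abstract}
\maketitle

\section*{Introduction}

A continuous metric on a space $X$ is a continuous function on $X\times X$ which vanishes exactly on the diagonal. So every submetrizable space has a zero-set diagonal. The converse fails in general (see \cite{AB}), but Martin \cite{Mar} proved it for separable spaces. We study the following questions from Buzyakova's paper \cite{Buz05}, which ask whether other countability conditions can replace separability: {\em Let $X$ be a space with a zero-set diagonal. Is $X$ submetrizable if it has countable extent? If it has countable cellularity? If it has caliber $\w_1$?}

The known partial answers are affirmative. Buzyakova \cite{Buz05} showed that $X$ is submetrizable if its {\em square} has countable extent. Basile, Bella and Ridderbos \cite{BBR} showed that countable weak extent of the square is enough. Gotchev, Tkachenko and Tkachuk \cite{GTT} answered the question on calibers affirmatively under the Continuum Hypothesis.

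We prove that the first two questions have negative answers in ZFC (Theorems~\ref{t:extent} and \ref{t:ccc}) and that the third is independent of ZFC (Corollary~\ref{c:ind}). Our space of countable extent is locally compact, collectionwise normal and countably paracompact, so normality does not make a space with a zero-set diagonal submetrizable either (cf.~\cite{AB}). Moreover, this space has no weaker second countable Hausdorff topology. By \cite{Buz05}, such a topology exists whenever $X$ has a regular $G_\delta$-diagonal and $X\times X$ has countable extent. Thus the square cannot be replaced by $X$ in either of Buzyakova's theorems.

Each of our spaces admits a continuous map to a compact metric space whose fibers have at most two points. The pairs of distinct points lying in one fiber can be separated from the diagonal by a clopen subset of the square, but no continuous pseudometric separates all of them.

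Section~\ref{s1} fixes the terminology and contains three simple lemmas. In Section~\ref{s2} we introduce marked spaces, a class of locally compact spaces with a zero-set diagonal, and in Section~\ref{s3} we show how to add points to a marked space. In Section~\ref{s4} these extensions are iterated $\cc$ times to produce the space of countable extent. The method of adding limits of sequences over a compact metric space in $\cc$ steps is van Douwen's \cite{vD} ZFC version of the Kunen line \cite{JKR}. Our division of coordinates into constant and diffuse ones follows the idea of Przymusi\'nski's $n$-cardinality \cite{Prz}. Section~\ref{s5}, which depends only on Section~\ref{s1}, treats cellularity and calibers. There we attach hyperspaces of Pixley--Roy type \cite{PR} to the nodes of the Cantor tree.

\section{Preliminaries}\label{s1}

All spaces are Hausdorff. We write $\cc$ for the cardinality of the continuum and $C=2^\w$ for the Cantor cube. A finite sequence $u\in2^{<\w}$ determines the {\em cylinder} $[u]=\{t\in C:u\subset t\}$. The length of a sequence $p$ is denoted by $|p|$.

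\subsection{Diagonals and countability conditions}

We say that a space $X$
\begin{itemize}
\item is {\em submetrizable} if it has a weaker metrizable topology;
\item has a {\em zero-set diagonal} if $\Delta_X=\{(x,x):x\in X\}$ equals $f^{-1}(0)$ for a continuous function $f:X\times X\to\IR$;
\item has a {\em regular $G_\delta$-diagonal} if $\Delta_X=\bigcap_{n\in\w}\overline{W}_n$ for some open neighborhoods $W_n$ of $\Delta_X$;
\item has {\em countable extent} if all closed discrete subsets of $X$ are countable;
\item has {\em countable cellularity} if all disjoint families of open sets in $X$ are countable;
\item has {\em caliber $\w_1$} if each uncountable family of non-empty open sets has an uncountable subfamily with non-empty intersection;
\item is a {\em Moore space} if it is regular and has a sequence of open covers such that the stars of each point with respect to these covers form a neighborhood base.
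\end{itemize}

All zero-set diagonals in this paper come from the following observation.

\begin{lemma}\label{l:zero}
Let $\pi:X\to M$ be a continuous map to a metric space $(M,d)$. Assume that some clopen set $T\subset X\times X$ misses $\Delta_X$ and contains all pairs $(x,y)$ with $x\ne y$ and $\pi(x)=\pi(y)$. Then $X$ has a zero-set diagonal.
\end{lemma}

\begin{proof}
The sum of $d(\pi(x),\pi(y))$ and the characteristic function of $T$ is continuous and vanishes exactly on $\Delta_X$.
\end{proof}

\begin{lemma}\label{l:normal}
Assume that for each closed set $H\subset X$ and each decreasing sequence $(F_n)_{n\in\w}$ of closed sets with $H\cap\bigcap_{n}F_n=\emptyset$, the set $H$ is covered by countably many open sets, the closure of each of which misses some $F_n$. Then $X$ is normal and countably paracompact.
\end{lemma}

\begin{proof}
For constant sequences the assumption is the normality criterion \cite[1.5.15]{Eng}. By \cite[5.2.2]{Eng}, it remains to expand a decreasing sequence $(F_n)$ of closed sets with empty intersection to a sequence of open sets with empty intersection. Cover $H=X$ by open sets $V_i$, $i\in\w$, with $\overline V_i\cap F_{n_i}=\emptyset$. The sets $G_n=X\setminus\bigcup\{\overline V_i:i\le n,\ n_i\le n\}$ are as required.
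\end{proof}

\subsection{Positive sets}

Given a $\sigma$-ideal $\J$ of subsets of a set $H$, we call a set $E\subset H$ {\em positive} if $E\notin\J$.

\begin{lemma}\label{l:split}
Let $E,E'$ be positive sets and let $g:E\cup E'\to M$ be a map to a separable metric space such that $E\cap g^{-1}(m)\in\J$ for all $m\in M$. Then there are positive sets $E_1\subset E$ and $E_1'\subset E'$ with $\overline{g(E_1)}\cap\overline{g(E_1')}=\emptyset$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points $m\in M$ such that $E\cap g^{-1}(V)$ is positive for every neighborhood $V$ of $m$, and define $Z'$ in the same way for $E'$. Since $M$ is second countable, $E\setminus g^{-1}(Z)$ and $E'\setminus g^{-1}(Z')$ belong to $\J$. Hence $Z'$ is non-empty and $Z$ is uncountable. Choose distinct points $m\in Z$, $m'\in Z'$ and their neighborhoods $V,V'$ with disjoint closures. Put $E_1=E\cap g^{-1}(V)$ and $E'_1=E'\cap g^{-1}(V')$.
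\end{proof}

\section{Marked spaces}\label{s2}

Let $S=\bigcup_{\lambda\le\w}C^\lambda$ be the set of finite and infinite sequences of points of $C$. Padding finite sequences with an additional isolated point $*$, we identify $S$ with a closed subspace of $(C\oplus\{*\})^\w$. So $S$ is a zero-dimensional compact metrizable space. We fix a metric on it with $\diam S\le1$. For $l\in\w$ the sets $\{p\in S:|p|=l\}$ and $\{p\in S:|p|>l\}$ are clopen.

For $k\in\w$ and $p,q\in S$ of length at least $k$ we write
$$p\approx_k q\quad\mbox{if}\quad p(i)|k=q(i)|k\mbox{ \ for all $i<k$}.$$
This is an equivalence relation with finitely many classes, all of which are clopen. The relation $p\approx_kq$ implies $p\approx_jq$ for $j\le k$. If $p_n\approx_{k_n}q_n$ and $k_n\to\infty$, then the distance between $p_n$ and $q_n$ tends to zero.

We shall work with quadruples $(X,\pi,I,\mu)$ in which
\begin{itemize}
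\item $X$ is a space whose points have countable compact open neighborhoods (so $X$ is first countable and zero-dimensional);
\item $\pi:X\to S$ is a continuous map whose values are non-empty sequences;
\item $I$ is a set of isolated points of $X$ whose images are finite sequences;
\item $\mu$ assigns to each point $x\in X$ a set $\mu(x)\subset I$ of {\em marks} of $x$.
\end{itemize}
The {\em length} $|x|$ and the {\em coordinates} $x(k)$ of a point $x\in X$ are those of the sequence $\pi(x)$. If $|x|$ is finite, then the last coordinate of $x$ is called the {\em name} of $x$ and is denoted by $\nu(x)$. For $u\in I$ put
$$N_u=\{x\in X:u\in\mu(x)\}.$$
Distinct points with the same image under $\pi$ are called {\em twins}. Two points are {\em adjacent} if they are twins or one of them is a mark of the other. Let $T\subset X\times X$ be the set of adjacent pairs. A subset of $X$ is {\em independent} if no two of its points are adjacent.

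\begin{definition}\label{d:marked}
Such a quadruple is a {\em weakly marked space} if
\begin{itemize}
\item[(M1)] the fibers of $\pi$ have at most two points, and distinct points of the same finite length have distinct names;
\item[(M2)] if $a,b\in X$, $|a|=k+1<|b|$ and $\nu(a)=b(k)$, then $a\in I$;
\item[(M3)] if $u\in\mu(b)$ and $|u|=k+1$, then $|u|<|b|$, $\nu(u)=b(k)$ and $\pi(u)\approx_k\pi(b)$;
\item[(M4)] for every $u\in I$ the set $N_u$ is clopen.
\end{itemize}
It is a {\em marked space} if, in addition,
\begin{itemize}
\item[(M5)] each point has an independent neighborhood, and each pair of twins lies in the interior of $T$.
\end{itemize}
\end{definition}

By (M3), no point is adjacent to itself. We usually write $X$ for the whole quadruple.

\begin{lemma}\label{l:closed}
Each weakly marked space $X$ satisfies $\overline T\subset T\cup\Delta_X$.
\end{lemma}

\begin{proof}
Let a sequence of adjacent pairs $(a_n,b_n)$ converge to $(a,b)$. If $\pi(a)=\pi(b)$, then $(a,b)\in T\cup\Delta_X$. So assume that $\pi(a)\ne\pi(b)$. Then $a_n$ and $b_n$ are twins for only finitely many $n$. Passing to a subsequence and using symmetry, we can assume that $a_n\in\mu(b_n)$ for all $n$. By the last condition in (M3), the lengths $|a_n|$ are bounded, so we can assume that they all equal $k+1$.

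Now (M3) and the continuity of $\pi$ give $|a|=k+1<|b|$ and $\nu(a)=b(k)$. By (M2), $a\in I$. Hence $a$ is isolated and $a_n=a$ for all large $n$. For these $n$ we have $b_n\in N_a$, and (M4) implies $b\in N_a$. So $(a,b)\in T$.
\end{proof}

\begin{proposition}\label{p:zero}
Each marked space has a zero-set diagonal.
\end{proposition}

\begin{proof}
By (M5), the closure of $T$ misses $\Delta_X$. So $T$ is closed by Lemma~\ref{l:closed}. The sets $\{u\}\times N_u$ and $N_u\times\{u\}$, $u\in I$, are open subsets of $T$ which cover all adjacent pairs other than pairs of twins. Together with (M5) this shows that $T$ is open. Apply Lemma~\ref{l:zero}.
\end{proof}

\section{Three extensions of marked spaces}\label{s3}

A marked space $(X',\pi',I',\mu')$ is an {\em extension} of a marked space $(X,\pi,I,\mu)$ if $X$ is an open subspace of $X'$, $\pi'|X=\pi$, $\mu'|X=\mu$ and $I'\cap X=I$. In particular, old points receive no new marks. The union of a chain of extensions, with the topology generated by the union of their topologies, is a marked space which extends all members of the chain. Indeed, (M1)--(M3) involve finitely many points, while (M4) and (M5) are local.

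In this section $X$ is a marked space.

\begin{definition}
Let $l\le\w$. A sequence $(u_k)_{k<l}$ in $I$ is a {\em string} with {\em trace} $t=(\nu(u_k))_{k<l}\in S$ if
$$|u_k|=k+1\quad\mbox{and}\quad\pi(u_k)\approx_kt\quad\mbox{for all $k<l$}.$$
A {\em signed string} is a sequence $(u_k,\e_k)_{k<l}$ such that $(u_k)_{k<l}$ is a string, $\e_k\in\{0,1\}$, and
$$u_j\in\mu(u_k)\iff\e_j\ne\e_k\quad\mbox{for all $j<k<l$}.$$
The empty sequence is allowed in both cases.
\end{definition}

\subsection{Adding an isolated point}

\begin{lemma}\label{l:iso}
Let $|X|<\cc$ and let $(w_k)_{k<l}$ be a finite string with trace $t$. Then $X$ has an extension $X\cup\{v\}$ such that $v\in I'$, $\mu(v)=\{w_k:k<l\}$ and $\pi(v)=t^\frown\nu(v)$.
\end{lemma}

\begin{proof}
Make $v$ isolated and choose a name $\nu(v)\in C$ which is not a coordinate of any point of $X$. Conditions (M1), (M4) and (M5) are clear, and (M3) follows from the definition of a string. In (M2) only the case $b=v$ needs checking. There $\nu(a)=\nu(w_k)$ and $|a|=|w_k|$, so $a=w_k\in I$ by (M1).
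\end{proof}

\subsection{Adding a pair of twins}

\begin{lemma}\label{l:twins}
Let $(u_k,\e_k)_{k\in\w}$ be a signed string with trace $t\notin\pi(X)$ in which both signs occur infinitely often. Then $X$ has an extension $X\cup\{x_0,x_1\}$ such that $x_0\ne x_1$ and for $i\in\{0,1\}$ the sequence $(u_k:\e_k=i)$ converges to $x_i$.
\end{lemma}

\begin{proof}
Put $I'=I$, $\pi(x_i)=t$ and $\mu(x_i)=\{u_k:\e_k\ne i\}$. Let the sets
$$O_m(x_i)=\{x_i\}\cup\{u_k:k\ge m,\ \e_k=i\},\quad m\in\w,$$
form a neighborhood base at $x_i$. Since $\pi(u_k)\to t$, the extended map $\pi$ is continuous. It separates the new points from the old ones, and $O_0(x_0)\cap O_0(x_1)=\emptyset$. So the new space is Hausdorff. Conditions (M1) and (M3) are clear, and (M2) is checked as in Lemma~\ref{l:iso}.

For (M4) we need to show that for $u\in I$ the characteristic function of $N_u$ is constant near $x_i$. Let $|u|=j+1$. If $u=u_j$, then it is constant on $O_{j+1}(x_i)$ by the definition of a signed string. If $u\ne u_j$, then $\nu(u)\ne t(j)$ by (M1), and (M3) shows that some neighborhood of $x_i$ misses $N_u$.

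Finally, the sets $O_0(x_0)$ and $O_0(x_1)$ are independent, and their product is contained in $T$. This gives (M5).
\end{proof}

\subsection{Adding a limit point}

For $t\in S$ put
$$L(t)=\{a\in X:|a|<|t|\mbox{ and }\nu(a)=t(|a|-1)\}.$$
By (M1), this set contains at most one point of each length.

\begin{definition}\label{d:adm}
A sequence $(v_n)_{n\in\w}$ in $X$ is {\em admissible} if $(\pi(v_n))_{n\in\w}$ converges to a point $t\in S\setminus\pi(X)$ such that
\begin{itemize}
\item[(A1)] if $t$ is finite, then its last term is not a coordinate of any point of $X$;
\item[(A2)] $L(t)\subset I\setminus\{v_n:n\in\w\}$;
\item[(A3)] for every $u\in L(t)$ the set $\{n\in\w:v_n\in N_u\}$ is finite or cofinite.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:limit}
For every admissible sequence $(v_n)_{n\in\w}$ the space $X$ has an extension $X\cup\{b\}$ whose new point $b$ belongs to the closures of both $\{v_{2n}:n\in\w\}$ and $\{v_{2n+1}:n\in\w\}$.
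\end{lemma}

\begin{proof}
Put $I'=I$, $\pi(b)=t$ and
$$\mu(b)=\{u\in L(t):v_n\in N_u\mbox{ for all large $n$}\}.$$
If $u\in\mu(b)$ and $|u|=k+1$, then $\pi(u)\approx_k\pi(v_n)$ for all large $n$, and hence $\pi(u)\approx_kt$. So (M3) holds for $b$. It also follows that $\mu(b)$ is finite or can be listed as a sequence whose image converges to $t\notin\pi(X)$. In both cases $\mu(b)$ is closed in $X$. Conditions (M1) and (M2) for $X\cup\{b\}$ follow from (A1) and (A2).

By (A2) and (M5), each $v_n$ has a countable compact open neighborhood $O_n\subset X$ such that
\begin{itemize}
\item $O_n$ is independent, $O_n\cap\mu(b)=\emptyset$ and $\diam\pi(O_n)\le2^{-n}$;
\item for each $u\in L(t)$ with $|u|\le n$, the set $O_n$ is contained in $N_u$ or misses $N_u$.
\end{itemize}
For an infinite set $A\subset\w$ let $X_A$ be the set $X\cup\{b\}$ with $X$ as an open subspace and with the neighborhood base $\{b\}\cup\bigcup_{m\le n\in A}O_n$, $m\in\w$, at $b$. The map $\pi$ is continuous on $X_A$, so $X_A$ is Hausdorff. The basic neighborhoods of $b$ are countable, compact and open.

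Let us check (M4) in $X_A$. For $u\in L(t)$ the characteristic function of $N_u$ is constant near $b$ by (A3) and the choice of the sets $O_n$. For $u\in I\setminus L(t)$ the set $N_u$ is contained in the closed set $\{y:|u|<|y|,\ \nu(u)=y(|u|-1)\}$, which does not contain $b$. Thus every $X_A$ is weakly marked.

It remains to choose $A$ so that (M5) holds. For $n\in\w$ no point of $O_n$ is adjacent to $b$. By Lemma~\ref{l:closed} applied to $X_\w$, the compact set $\{b\}\times O_n$ misses the closure of the adjacency relation of $X_\w$. Hence $b$ has a neighborhood in $X_\w$ none of whose points is adjacent to a point of $O_n$. This neighborhood contains $O_m$ for all large $m$. So we can choose by induction a set $A\subset\w$, containing infinitely many even and infinitely many odd numbers, such that $\{b\}\cup\bigcup_{n\in A}O_n$ is independent. No new twins were added, and $X_A$ is the required extension.
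\end{proof}

\section{A normal space of countable extent}\label{s4}

We define by recursion a chain of extensions $(X_\xi)_{\xi\le\cc}$ with $X_\xi\subset\xi\times2$. In particular, $|X_\xi|<\cc$ for $\xi<\cc$. By a {\em task} we mean an object of one of the following three types:
\begin{itemize}
\item[(I)] a finite sequence of elements of $\cc\times2$;
\item[(II)] an infinite sequence $(A,U_0,U_1,\dots)$ of countable subsets of $\cc\times2$;
\item[(III)] a pair $(A,B)$ of countable subsets of $\cc\times2$.
\end{itemize}
There are $\cc$ tasks. List them in a sequence of length $\cc$ in which each task occurs $\cc$ times. We say that a pair $(u,\e)$ with $\e\in\{0,1\}$ {\em violates} a set $U$ if
$$(u\in U\mbox{ and }\e=1)\quad\mbox{or}\quad(u\notin U\mbox{ and }\e=0).$$

Let $X_0=\emptyset$ and take unions at limit ordinals. Given $X_\xi$, consider the task with number $\xi$.
\begin{itemize}
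\item[(I)] If the task is a finite string in $X_\xi$, apply Lemma~\ref{l:iso} to it.
\item[(II)] Suppose that the task is $(A,U_0,U_1,\dots)$ and that $X_\xi$ contains a signed string $(u_k,\e_k)_{k\in\w}$ satisfying the assumptions of Lemma~\ref{l:twins} such that for every $k$ we have $u_k\in A$ and $(u_k,\e_k)$ violates $U_k$. Apply Lemma~\ref{l:twins} to one such signed string.
\item[(III)] Suppose that the task is $(A,B)$ and that $X_\xi$ contains an admissible sequence with even terms in $A$ and odd terms in $B$. Apply Lemma~\ref{l:limit} to one such sequence.
\end{itemize}
The resulting extension, with new points taken from $\{\xi\}\times2$, is $X_{\xi+1}$. In all other cases put $X_{\xi+1}=X_\xi$.

For the rest of this section $(X,\pi,I,\mu)$ denotes the marked space $X_\cc$. Since $\cc$ has uncountable cofinality, every countable subset of $X$ is contained in $X_\xi$ for all large $\xi<\cc$.

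\begin{theorem}\label{t:extent}
The space $X$
\begin{enumerate}
\item is locally compact, locally countable, first countable and zero-dimensional;
\item has a zero-set diagonal;
\item has countable extent;
\item is collectionwise normal and countably paracompact;
\item has no weaker second countable Hausdorff topology;
\item is not submetrizable.
\end{enumerate}
\end{theorem}

We need two lemmas. The first produces accumulation points.

\begin{lemma}\label{l:acc}
Let $H\subset X$ and let $\J$ be a $\sigma$-ideal on $H$ which contains all countable subsets of $H$ but not $H$ itself. Let $(F_n)_{n\in\w}$ be a decreasing sequence of closed subsets of $X$. Assume that for each $n\in\w$ and each clopen set $U\subset X$ with $U\cap H\notin\J$, the set $U\cap F_n$ is not a countable subset of $I$. Then $\bigcap_nF_n$ contains an accumulation point of $H$.
\end{lemma}

\begin{proof}
Fix a positive set $E_\emptyset\subset H$ whose points have the same length $\lambda\le\w$. For $k<\lambda$ call a positive set $E\subset E_\emptyset$
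\begin{itemize}
\item {\em $k$-diffuse} if $\{x\in E:x(k)=c\}\in\J$ for every $c\in C$;
\item {\em $k$-settled with value $c$} if $x(k)=c$ for all $x\in E$ and, whenever $u\in I$ has length $k+1$ and name $c$, the set $E$ is contained in $N_u$ or misses $N_u$.
\end{itemize}
These properties exclude each other and are inherited by positive subsets. By (M1), the second definition involves at most one point $u$. So a positive subset of $E_\emptyset$ which is not $k$-diffuse has a $k$-settled subset. If $\lambda$ is finite, then all positive subsets of $E_\emptyset$ are $(\lambda-1)$-diffuse, again by (M1).

By induction on $n$ choose positive sets $E_s$, $s\in2^n$, which decrease as $s$ is extended and satisfy the following conditions:
\begin{itemize}
\item[(a)] $\pi(E_s)$ is contained in a clopen set $B_s\subset S$ of diameter at most $2^{-n}$;
\item[(b)] for each $k<\min\{n,\lambda\}$ the set $E_s$ is $k$-diffuse or $k$-settled;
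\item[(c)] for distinct $s,s'\in2^n$ the sets $\pi(E_s)$ and $\pi(E_{s'})$ have disjoint closures;
\item[(d)] if $s,s'\in2^n$ are distinct, $k<\min\{n,\lambda\}$, and $E_s,E_{s'}$ are $k$-diffuse, then $\{x(k):x\in E_s\}$ and $\{x(k):x\in E_{s'}\}$ have disjoint closures.
\end{itemize}
At each step we start with two copies of every set from the previous level and shrink them to get (a) and (b). Then (c) and (d) are obtained by finitely many applications of Lemma~\ref{l:split}.

For $z\in2^\w$ let $t_z\in C^\lambda$ be the unique point of $\bigcap_n\overline{\pi(E_{z|n})}$. Call $z$ {\em $k$-diffuse} if $E_{z|(k+1)}$ is $k$-diffuse. By (c), the map $z\mapsto t_z$ is injective. By (d), the map $z\mapsto t_z(k)$ is injective on the set of $k$-diffuse branches.

For $s\in2^n$ let $D_s$ be the set of points $u\in I$ such that $|u|\le\min\{n,\lambda\}$ and $E_s$ is $(|u|-1)$-settled with value $\nu(u)$. Each $D_s$ is finite, so $D=\bigcup_sD_s$ is a countable subset of $I$. Choose a clopen set $U_s$ with $E_s\subset U_s\subset\pi^{-1}(B_s)$ which, for each $u\in D_s$, is contained in $N_u$ or misses $N_u$. Our assumptions allow us to pick points
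$$a_s\in E_s\setminus D\quad\mbox{and}\quad b_s\in (U_s\cap F_{|s|})\setminus D.$$
Put $A=\{a_s:s\in2^{<\w}\}$ and $B=\{b_s:s\in2^{<\w}\}$. Find $\xi<\cc$ such that $A\cup B\subset X_\xi$ and the task with number $\xi$ is $(A,B)$.

Since $|X_\xi|\cdot\w<\cc$, there is a branch $z$ such that $t=t_z\notin\pi(X_\xi)$ and, whenever $z$ is $k$-diffuse, $t(k)$ is not a coordinate of any point of $X_\xi$. We claim that the sequence $v_{2n}=a_{z|n}$, $v_{2n+1}=b_{z|n}$ is admissible in $X_\xi$. By (a), its image converges to $t$. Condition (A1) holds because for finite $\lambda$ every branch is $(\lambda-1)$-diffuse.

Let $a\in X_\xi$ satisfy $|a|=k+1<\lambda$ and $\nu(a)=t(k)$. Then $z$ is not $k$-diffuse, so $E_{z|(k+1)}$ is $k$-settled with value $\nu(a)$. Applying (M2) to $a$ and any point of $E_{z|(k+1)}$, we get $a\in I$. Hence $a\in D_{z|n}$ for all $n>k$. No term of our sequence belongs to $D$, which proves (A2). If $E_{z|(k+1)}\subset N_a$, then $U_{z|n}\subset N_a$ for all $n>k$. Otherwise all these sets miss $N_a$. This proves (A3).

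Consequently, at step $\xi$ we added a point $b\in\overline A\cap\overline B$ which does not belong to $A\cup B$. It is an accumulation point of $H$. For every $n$ the set $B\setminus F_n$ is finite, so $b\in F_n$.
\end{proof}

The second lemma produces twins which are hard to separate. A {\em continuation} of a finite signed string $\sigma$ is a pair $(u,\e)$ such that $\sigma^\frown(u,\e)$ is a signed string.

\begin{lemma}\label{l:viol}
For every $U\subset I$ there is a countable set $D_U\subset I$ such that each finite signed string having no points in $D_U$ has uncountably many continuations violating $U$.
\end{lemma}

\begin{proof}
Call a finite signed string {\em obedient} if only countably many of its continuations violate $U$. Let $\sigma=(u_k,\e_k)_{k<l}$ and $\sigma'=(u'_k,\e_k)_{k<l}$ be finite signed strings with the same signs and without common points, whose traces satisfy $t\approx_lt'$. We claim that they cannot both be obedient.

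Put $w_k=u_k$ if $\e_k=1$ and $w_k=u'_k$ if $\e_k=0$. The sequence $r=(\nu(w_k))_{k<l}$ satisfies $r\approx_lt\approx_lt'$, so $(w_k)_{k<l}$ is a string with trace $r$. It was considered at uncountably many steps after its points had appeared. So there are uncountably many points $v\in I$ with
$$\pi(v)=r^\frown\nu(v)\quad\mbox{and}\quad\mu(v)=\{w_k:k<l\}.$$
For such a point we have $u_k\in\mu(v)$ if and only if $\e_k\ne0$, and $u'_k\in\mu(v)$ if and only if $\e_k\ne1$. Therefore $(v,0)$ is a continuation of $\sigma$ and $(v,1)$ is a continuation of $\sigma'$. One of these two pairs violates $U$, and the claim follows.

For $l=0$ the claim says that the empty string is not obedient. Take a maximal family of obedient signed strings no two of which have a common point. For each $l$ there are finitely many sequences of signs and finitely many classes of $\approx_l$. By the claim, our family has finitely many members of each length. Let $D_U$ be the set of all their points. By maximality, each obedient signed string has a point in $D_U$.
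\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:extent}]
1, 2. These items hold for all marked spaces, by definition and by Proposition~\ref{p:zero}.
\smallskip

3. Let $H\subset X$ be uncountable and closed. Apply Lemma~\ref{l:acc} to the ideal of countable subsets of $H$ and to $F_n=H$. It shows that $H$ is not discrete.
\smallskip

4. Let $H$ and $(F_n)$ be as in Lemma~\ref{l:normal}. Let $\J$ be the $\sigma$-ideal on $H$ generated by the sets $H\cap V$, where $V$ is open and $\overline V$ misses some $F_n$. Since $X$ is regular, $\J$ contains all countable subsets of $H$. If $U$ is clopen and $U\cap F_n$ is a countable subset of $I$, then $U\setminus F_n$ is clopen, and hence $U\cap H\in\J$. So if $H\notin\J$, then Lemma~\ref{l:acc} yields a point of $H\cap\bigcap_nF_n$, which is impossible. Thus $H\in\J$.

By Lemma~\ref{l:normal}, $X$ is normal and countably paracompact. By item (3), every discrete family of non-empty closed sets in $X$ is countable. In a normal space such a family can be separated by disjoint open sets. So $X$ is collectionwise normal.
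\smallskip

5. Suppose that $\mathcal B$ is a countable base of a weaker Hausdorff topology on $X$. List the sets $\emptyset$, $I$ and $V\cap I$, $V\in\mathcal B$, in a sequence $(U_k)_{k\in\w}$ in which each of them occurs infinitely often. Put $D=\bigcup_kD_{U_k}$, where the sets $D_{U_k}$ are given by Lemma~\ref{l:viol}.

Using that lemma, choose by induction signed strings $\sigma_s$, $s\in2^{<\w}$, of length $|s|$ and without points in $D$, so that $\sigma_{s^\frown0}$ and $\sigma_{s^\frown1}$ are obtained from $\sigma_s$ by adding continuations which violate $U_{|s|}$ and involve distinct points. Each branch $z\in2^\w$ determines an infinite signed string $\sigma_z$. Both signs occur in $\sigma_z$ infinitely often, since a pair violating $\emptyset$ has sign $0$ and a pair violating $I$ has sign $1$. By (M1), distinct branches give distinct traces.

Let $A$ be the countable set of points of all $\sigma_s$. Find $\xi<\cc$ such that $A\subset X_\xi$ and the task with number $\xi$ is $(A,A\cap U_0,A\cap U_1,\dots)$. Some $\sigma_z$ has its trace outside $\pi(X_\xi)$. So at step $\xi$ we added twins $x_0,x_1$ for a signed string $(u_k,\e_k)_{k\in\w}$ whose $k$th term violates $U_k$ for every $k$.

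Choose disjoint sets $V_0,V_1\in\mathcal B$ with $x_0\in V_0$ and $x_1\in V_1$. For all large $k$ we have $u_k\in V_{\e_k}$, and then $(u_k,\e_k)$ does not violate $V_0\cap I$. But $V_0\cap I=U_k$ for infinitely many $k$, a contradiction.
\smallskip

6. A weaker metrizable topology on $X$ would have countable extent by item (3). So it would be second countable, contrary to item (5).
\end{proof}

\section{Spaces of countable cellularity}\label{s5}

In this section $C=P\cup Q$ is a partition of the Cantor cube into two sets, each of which is non-meager in every cylinder. For example, $P$ can be a Bernstein set. Let $\K$ be a family of non-empty compact subsets of $P$ which contains all singletons and is closed under finite unions. For $u\in2^{<\w}$ put $Y_u=\{(u,K):K\in\K,\ K\subset[u]\}$, and consider the disjoint union
$$Y(P,\K)=Q\cup(P\times\{0,1\})\cup\bigcup_{u\in2^{<\w}}Y_u.$$
For $K\subset C$ let $K|n=\{t|n:t\in K\}$. For $q\in C$ let $q^m=(q|m)^\frown(1-q(m))$. We topologize $Y(P,\K)$ by the following neighborhood bases, in which $n$ runs over $\w$:
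\begin{itemize}
\item $O_{n,F}(u,K)=\{(u,L)\in Y_u:F\subset L,\ L|n=K|n\}$ at a point $(u,K)\in Y_u$, where $F$ runs over finite subsets of $K$;
\item $O_n(t,i)=\{(t,i)\}\cup\{(t|m,K)\in Y_{t|m}:m\ge n,\ m\equiv i\ (\mathrm{mod}\ 2),\ t\in K\}$ at a point $(t,i)\in P\times\{0,1\}$;
\item $O_n(q)=\{q\}\cup\bigcup_{m\ge n}Y_{q^m}$ at a point $q\in Q$.
\end{itemize}
Each of these sets contains a basic neighborhood of each of its points, so all of them are open.

\begin{proposition}\label{p:Y}
The space $Y=Y(P,\K)$
\begin{enumerate}
\item is Hausdorff and zero-dimensional;
\item has a zero-set diagonal;
\item has countable cellularity; moreover, its non-empty open sets form a countable union of centered families;
\item is not submetrizable.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Give $2^{\le\w}$ its usual compact metrizable topology, in which finite sequences are isolated. Let $\exp(C)$ be the space of non-empty compact subsets of $C$ with the Hausdorff metric. Define $\pi:Y\to2^{\le\w}\times\exp(C)$ by
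$$\pi(u,K)=(u,K),\qquad\pi(t,i)=(t,\{t\}),\qquad\pi(q)=(q,\{q\}).$$
This map is continuous. Its only non-trivial fibers are the pairs $\{(t,0),(t,1)\}$, and $O_0(t,0)\cap O_0(t,1)=\emptyset$. So $Y$ is Hausdorff.

The continuity of $\pi$ shows that the sets $Y_u$ and $O_{n,F}(u,K)$ are closed, and that each set $O_n(y)$ with $y\in Q\cup(P\times\{0,1\})$ has closed intersection with every $Y_u$. It also shows that any other point of $\overline{O_n(y)}$ lies in the fiber of $\pi$ containing $y$, and hence equals $y$. So all basic sets are clopen.
\smallskip

2. Denote the second coordinate of $\pi(y)$ by $\supp(y)$. Define the {\em parity} of a point of $Y\setminus Q$ to be $|u|\bmod2$ for $(u,K)$ and $i$ for $(t,i)$. Let $T$ be the set of pairs of points of $Y\setminus Q$ which have intersecting supports and distinct parities. This set misses $\Delta_Y$ and contains all pairs of distinct points with the same image under $\pi$. By Lemma~\ref{l:zero}, it suffices to show that the characteristic function of $T$ is constant near each pair $(y,y')$.

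If $\supp(y)\cap\supp(y')=\emptyset$, this follows from the continuity of $\pi$. If the supports have a common point $q\in Q$, then $y=y'=q$. The cylinders $[q^m]$ are pairwise disjoint, so $O_0(q)\times O_0(q)$ misses $T$. Finally, suppose that the supports have a common point $t\in P$. Then each of $y,y'$ has a neighborhood in $Y\setminus Q$ on which the parity is constant and all supports contain $t$. The product of these neighborhoods is contained in $T$ or misses $T$.
\smallskip

3. Since $P$ is dense in $C$, all sets $Y_u$ are non-empty, and their union is dense in $Y$. So every non-empty open set contains a set $O_{n,F}(u,K)$. There are countably many triples $(u,n,K|n)$. Finitely many sets $O_{n,F_j}(u,K_j)$ with the same triple have the common point $(u,\bigcup_jK_j)$.
\smallskip

4. Let $f$ be a continuous map of $Y$ onto a metric space $M$. By item (3), $M$ is separable. For $\delta>0$ let $G_\delta$ be the union of all cylinders $[w]$ such that
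$$\diam f\big(\textstyle\bigcup_{u\supsetneq w}Y_u\big)\le\delta.$$
We claim that $G_\delta$ is dense in $C$. Fix a cylinder $[w_0]$ and a countable cover of $M$ by open sets of diameter at most $\delta$. Since $Q\cap[w_0]$ is non-meager, there are a member $B$ of this cover and $n\in\w$ such that the set $R=\{q\in Q:f(O_n(q))\subset B\}$ is dense in a cylinder $[w]\subset[w_0]$. We can assume that $|w|\ge n$. Let $u\supsetneq w$ have length $m+1$, and let $u'$ be obtained from $u$ by changing the last digit. Then $w\subset u'$, so there is $q\in R\cap[u']$. We have $u=q^m$ and $m\ge n$, whence $f(Y_u)\subset B$. Thus $[w]\subset G_\delta$, which proves the claim.

Since $P$ is non-meager, there is a point $t\in P\cap\bigcap_{k\ge1}G_{1/k}$. The sequence $\big(f(t|m,\{t\})\big)_{m\in\w}$ is Cauchy. Its even terms converge to $f(t,0)$ and its odd terms to $f(t,1)$. So $f(t,0)=f(t,1)$, and $f$ is not injective.
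\end{proof}

\subsection{A Moore space of countable cellularity}

\begin{theorem}\label{t:ccc}
There is a zero-dimensional Moore space of countable cellularity which has a zero-set diagonal and is not submetrizable.
\end{theorem}

\begin{proof}
Let $P$ be a Bernstein set and $\K$ the family of its non-empty finite subsets. By Proposition~\ref{p:Y}, we need only check that $Y=Y(P,\K)$ is a Moore space. Put $O_n(u,K)=O_{n,K}(u,K)$, so that $\{O_n(y):n\in\w\}$ is a decreasing neighborhood base at each $y\in Y$.

It suffices to show that for every $y$ and all large $n$ the inclusion $y\in O_n(y')$ implies $y'=y$. This is clear for $y\in Q\cup(P\times\{0,1\})$. For $y=(u,K)$ take any $n>|u|$ such that the map $t\mapsto t|n$ is injective on $K$. If $y\in O_n(y')$, then $y'=(u,K')$ with $K'\subset K$ and $K'|n=K|n$. So $K'=K$.
\end{proof}

\subsection{A space of caliber $\w_1$}

We use two standard consequences of Martin's Axiom (see \cite{Fre}). The union of fewer than $\cc$ meager subsets of $C$ is meager, and if $Z\subset C$ has cardinality less than $\cc$, then every subset of $Z$ is a relative $F_\sigma$-set.

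\begin{theorem}\label{t:caliber}
Under {\rm MA}$+\neg${\rm CH} there is a zero-dimensional space of caliber $\w_1$ which has a zero-set diagonal and is not submetrizable.
\end{theorem}

\begin{proof}
We take for $Q$ a generalized Luzin set. List the meager $F_\sigma$-subsets of $C$ as $(M_\xi)_{\xi<\cc}$, and the cylinders as $([w_\xi])_{\xi<\cc}$, each cylinder occurring $\cc$ times. Choose distinct points $q_\xi\in[w_\xi]\setminus\bigcup_{\eta\le\xi}M_\eta$. The set $Q=\{q_\xi:\xi<\cc\}$ meets each meager set in fewer than $\cc$ points and each cylinder in $\cc$ points. So $Q$ is non-meager in every cylinder. The same holds for $P=C\setminus Q$, since a comeager subset of a cylinder contains a nowhere dense copy of $C$.

Let $\K$ consist of all non-empty compact subsets of $P$. By Proposition~\ref{p:Y}, it remains to check that $Y(P,\K)$ has caliber $\w_1$. Given $\w_1$ non-empty open sets, we can shrink them and pass to an uncountable subfamily. So we can assume that they have the form $O_{n,F_\alpha}(u,K_\alpha)$, $\alpha<\w_1$, where $u$, $n$ and $K_\alpha|n$ do not depend on $\alpha$.

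The set $Z=\bigcup_{\alpha<\w_1}F_\alpha\subset P$ has cardinality less than $\cc$, so it lies in a meager $F_\sigma$-set $N$. The set $Z\cup(N\cap Q)$ also has cardinality less than $\cc$. Hence some $F_\sigma$-set $E\subset C$ contains $Z$ and misses $N\cap Q$. The set $E\cap N$ is the union of an increasing sequence of compact subsets of $P$. One of them, say $L$, contains $F_\alpha$ for uncountably many $\alpha$. Put
$$K=K_0\cup\{t\in L\cap[u]:t|n\in K_0|n\}.$$
Then $K\in\K$, and $(u,K)\in O_{n,F_\alpha}(u,K_\alpha)$ whenever $F_\alpha\subset L$.
\end{proof}

Gotchev, Tkachenko and Tkachuk \cite{GTT} proved that under CH every space of caliber $\w_1$ with a zero-set diagonal is submetrizable. Together with Theorem~\ref{t:caliber} this gives:

\begin{corollary}\label{c:ind}
The statement ``every space of caliber $\w_1$ with a zero-set diagonal is submetrizable'' is independent of {\rm ZFC}.
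\end{corollary}

\subsection{Weaker Hausdorff topologies}

Unlike the space of Theorem~\ref{t:extent}, the spaces $Y(P,\K)$ do have weaker second countable Hausdorff topologies. This follows from Proposition~\ref{p:Y}(3) and the next observation, which for separable spaces is due to Buzyakova \cite{Buz05}. A family of sets is {\em linked} if any two of its members intersect.

\begin{proposition}\label{p:linked}
Let $Z$ be a space with a regular $G_\delta$-diagonal whose non-empty open sets form a countable union of linked families. Then $Z$ has a weaker second countable Hausdorff topology.
\end{proposition}

\begin{proof}
Let $\mathcal L_j$, $j\in\w$, be these families, and let $W_n$, $n\in\w$, be open neighborhoods of $\Delta_Z$ with $\bigcap_n\overline W_n=\Delta_Z$. Put $G_{n,j}=\bigcup\{U\in\mathcal L_j:U\times U\subset W_n\}$. Given distinct $x,y\in Z$, find $n$ and open sets $U\ni x$, $V\ni y$ with $U\times U\subset W_n$ and $(U\times V)\cap W_n=\emptyset$. Let $U\in\mathcal L_j$. Every $U'\in\mathcal L_j$ with $U'\times U'\subset W_n$ meets $U$ and therefore misses $V$. So $x\in G_{n,j}$ and $y\notin\overline G_{n,j}$. The sets $G_{n,j}$ and $Z\setminus\overline G_{n,j}$ generate the required topology.
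\end{proof}

So our examples do not decide the following question (cf.~\cite{Buz06}).

\begin{problem}
Does every space of countable cellularity with a regular $G_\delta$-diagonal have a weaker first countable Hausdorff topology?
\end{problem}

\end{document}
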